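\documentclass[11pt,fleqn,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tO}{\tilde O}
\newcommand{\tOm}{\tilde\Omega}
\newcommand{\eps}{\epsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title{Near-Optimal Computation of Distance Sketches\\ in Distributed Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A distance sketch is a short string stored at a node, such that the distance between two nodes can be estimated from their two sketches. Das Sarma, Dinitz and Pandurangan showed that a weighted $n$-node network can compute sketches of size $\tO(n^{1/k})$ and stretch $2k-1$ in $\tO(Sn^{1/k})$ rounds of the CONGEST model, where $S$ is the shortest-path diameter. Elkin and Neiman later obtained stretch $2k-1+o(1)$ in $(n^{1/2+1/k}+D)\,n^{o(1)}$ rounds, where $D$ is the hop-diameter. For odd $k$ their exponent is $1/2+1/(2k)$.

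We compute sketches of $O(n^{1/k}\log n)$ words and stretch $2k-1$, with no error term, in $\tO(n^{1/k}+\min\{S,\ n^{1/2+1/(4k+2)}+D\})$ rounds, for every $k\ge1$. Under Erd\H{o}s's girth conjecture, and so unconditionally for $k=1,2,3,5$, this is optimal up to polylogarithmic factors as a function of $n$, $S$ and $D$. The lower bound holds for every stretch below $2k+1$ and for sketches of any size. We also show that in this generality the lower bound implies the girth conjecture, up to polylogarithmic factors.
\end{abstract}

\section{Introduction}

Nodes of a large network often need to know how far they are from one another. A shortest-path computation for every request is slow, and a full table of distances at every node is large. \emph{Distance sketches}, also called distance labels, lie between these extremes. After a preprocessing stage every node holds a short sketch, and any two sketches yield an estimate that is at least the true distance and at most some factor, the \emph{stretch}, times it. Thorup and Zwick~\cite{TZ05} constructed sketches of size $\tO(n^{1/k})$ and stretch $2k-1$. This tradeoff is the best possible if Erd\H{o}s's girth conjecture holds.

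Das Sarma, Dinitz and Pandurangan~\cite{DDP11} asked how quickly a network with small messages can compute such sketches for itself. Their main theorem gives stretch $2k-1$ and size $O(kn^{1/k}\log n)$ in $O(kn^{1/k}S\log n)$ rounds, with $O(kn^{1/k}S|E|\log n)$ messages. Here $S$ is the number of hops that a shortest path may need. It can be linear in $n$ even when the hop-diameter $D$ is constant. The best bound that we know of in terms of $n$ and $D$ is due to Elkin and Neiman~\cite{EN16}. They obtain stretch $2k-1+o(1)$ and size $O(n^{1/k}\log n)$ in $(n^{1/2+1/k}+D)\,n^{o(1)}$ rounds for even $k$, and in $(n^{1/2+1/(2k)}+D)\,n^{o(1)}$ rounds for odd $k$. Izumi and Wattenhofer~\cite{IW14} proved a lower bound of the form $n^{1/2+\Omega(1/k)}$.

This leaves two questions. The first is the correct exponent of $n$. The second is whether a fast algorithm has to give up some stretch, since the fast algorithms rely on approximate shortest paths while the Thorup-Zwick analysis has no room for error. We answer the second question, and we answer the first for every $k$ for which the girth conjecture holds.

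\subsection{Our Contributions}

The model is defined in Section~\ref{sec:model}. The notation $\tO$ and $\tOm$ hides a power of $\log n$, which in our main result does not depend on $k$.

\begin{theorem}\label{thm:main}
For any integer $k\ge1$, there is a distributed algorithm that with high probability takes
\[
\tO\left(n^{1/k}+\min\left\{S,\ n^{\frac12+\frac1{4k+2}}+D\right\}\right)
\]
rounds and gives every node a sketch of $O(n^{1/k}\log n)$ words with stretch $2k-1$. The nodes need not know $S$ or $D$.
\end{theorem}

For stretch $3$ this is $\tO(n^{3/5}+D)$ rounds, where the bound of~\cite{EN16} is not sublinear. For stretch $5$ the exponent drops from $2/3$ to $4/7$. Section~\ref{sec:main} proves the bound $\tO(S+n^{1/k})$, which turns the product in~\cite{DDP11} into a sum. That algorithm sends only $\tO(n^{1/k}|E|)$ messages. Section~\ref{sec:skeleton} proves the bound in terms of $D$.

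The new exponent comes from treating shortest paths with many hops separately. Such a path meets a random set of $p$ nodes, and a hierarchy built on these nodes alone already gives stretch $2k-1$ for its endpoints. This hierarchy needs only $\tO(p^{1+1/k})$ words of global communication.

To avoid an error term, we show that the Thorup-Zwick analysis gains $2s$ whenever some node of the hierarchy is within $d(u,v)-s$ of both $u$ and $v$. We then arrange for all approximation errors to be proportional to this \emph{margin} $s$, and not to $d(u,v)$. For this we cross the middle edge of the path exactly, and we approximate distances from sampled nodes with an error relative to their excess over the distance to the nearest sampled node.

In Section~\ref{sec:lower} we show that every term in Theorem~\ref{thm:main} is needed. Let $\gamma_k(p)$ be the largest number of edges in a $p$-vertex graph of girth greater than $2k$. The girth conjecture says that $\gamma_k(p)=\Omega(p^{1+1/k})$. It is known for $k=1,2,3,5$ (see~\cite{TZ05}).

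\begin{theorem}\label{thm:lower}
Fix $k\ge1$ for which the girth conjecture holds, and let $C\log n\le D\le S<n$ for a large enough constant $C$. Consider $n$-node networks of hop-diameter at most $D$ and shortest-path diameter at most $S$. Any algorithm that with probability $2/3$ computes sketches of stretch less than $2k+1$ on these networks, whatever their size, needs $\tOm(n^{1/k}+\min\{S,\ n^{1/2+1/(4k+2)}+D\})$ rounds.
\end{theorem}

Finally, when the size is unrestricted we determine the complexity without any conjecture. It follows that the hypothesis of Theorem~\ref{thm:lower} is necessary, up to polylogarithmic factors.

\begin{theorem}\label{thm:equiv}
Fix $k\ge2$ and let $\Lambda_k(n)=\min_{1\le p\le n}\{n/p+\gamma_k(p)\}$. Sketches of stretch $2k$ and unrestricted size can be computed with high probability in $\tO(\Lambda_k(n)+D)$ rounds. They require $\tOm(\Lambda_k(n))$ rounds even when $D=O(\log n)$.
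\end{theorem}

Theorem~\ref{thm:main} has two costs. Its logarithmic factors are larger than those of~\cite{DDP11}. Also, a query scans both sketches and so takes time linear in their size, while the queries of~\cite{DDP11,EN16} take $O(k)$ time. With $O(k)$ query time we obtain stretch $2k-1+o(1)$ in $\tO(n^{1/2+1/(2k)}+D)$ rounds for both parities of $k$ (Corollary~\ref{cor:query}).

\section{Related Work and Model}

\subsection{Related Work}

Lenzen and Patt-Shamir~\cite{LP13} computed sketches of stretch $O(k^2)$ in $\tO(n^{1/2+1/k}+D)$ rounds, using a spanner of a sampled \emph{skeleton}. Building on the weight rounding of Nanongkai~\cite{Nan14}, they later constructed approximate Thorup-Zwick hierarchies for routing, in one variant within $\tO(S+n^{1/k})$ rounds~\cite{LP15}; see also~\cite{LPP19}. Relative to that variant, the contribution of Section~\ref{sec:main} is that rounding costs nothing in stretch.

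The exponent $\frac12+\frac1{4k+2}=\frac{k+1}{2k+1}$ appeared recently for a different problem, approximating the minimum weight of a cycle, in independent work of Chang et al.~\cite{CCD26} and of Chechik, Lifshitz and Mukhtar~\cite{CLM26}. It arises there, as here, from balancing $n/p$ against $p^{1+1/k}$. Chang et al.\ also separate few hops from many, and grow clusters only from sampled nodes in the second case. Both papers prove a lower bound with this exponent under the girth conjecture. Our lower bound follows the same established approach as these papers and~\cite{IW14}, combining a high-girth graph with the network of Das Sarma et al.~\cite{DHK12}. The main novelty of the present paper is in the upper bound.

Several other ingredients have known sources. Hierarchies on a subset of the nodes are due to Roditty, Thorup and Zwick~\cite{RTZ05}, and we grow ours from the bottom up, as Baswana and Sen~\cite{BS07} grow clusters. Better stretch from the middle of a path is a familiar theme for centralized oracles and spanners; see~\cite{CLKR26,PT26} and their references. We use the random partitions of Miller, Peng and Xu~\cite{MPX13}, Johnson's reduced weights~\cite{Joh77}, and a version for lists of the smoothing technique of Rozho\v{n} et al.~\cite{RHM23}.

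\subsection{Model and Notation}\label{sec:model}

The network is a connected undirected graph $G=(V,E)$ on $n$ nodes with distinct $O(\log n)$-bit IDs. Edge weights $w$ are nonnegative integers bounded by a polynomial in $n$. Initially a node knows $n$ and its incident edges. In each synchronous round it may send one \emph{word} of $O(\log n)$ bits over each of them, and local computation is free. This is the CONGEST model. We write $d(u,v)$ for the weighted distance and $D$ for the diameter when weights are ignored. The shortest-path diameter $S$ is the least number such that every two nodes are joined by a shortest path with at most $S$ edges, so $D\le S$.

``With high probability'' (w.h.p.) means with probability $1-n^{-c}$ for any desired constant $c$, and $C$ denotes a sufficiently large constant. We use polynomially many such events, and once one is established we assume that it holds. We first elect a leader and build a BFS tree, in $O(D)$ rounds and with $\tO(|E|)$ messages~\cite{KKM08}. All nodes learn the depth of the tree and the largest weight. Over the tree, any $M$ words can be \emph{broadcast} to all nodes in $O(M+D)$ rounds.

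For $k=1$, Theorem~\ref{thm:main} is the result of Bernstein and Nanongkai~\cite{BN19} that all nodes can learn their exact distances to all others in $\tO(n)$ rounds w.h.p. Values of $k$ above $\lceil\log_2n\rceil$ can be lowered to that value. So our algorithms assume $2\le k\le\lceil\log_2n\rceil$.

They also assume positive weights. To justify this, replace $w$ by $2kn\cdot w+1$. This preserves $S$ and turns a distance $d$ into $2kn\cdot d+j$ with $0\le j<n$. Dividing a $(2k-1)$-approximation of the new distance by $2kn$ and rounding down gives a value in $[d,(2k-1)d]$.

Let $W$ be $n$ times the largest weight. Throughout, $\eps$ is a power of two with $1/\mathrm{polylog}(n)\le\eps\le1/(8k)$, and hop bounds $h$ are powers of two. All values that we send are then polynomially bounded multiples of a fixed inverse polynomial, and fit in $O(1)$ words.

\section{Distributed Sketches}\label{sec:main}

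We first reduce the construction of sketches to one primitive, which moves short lists of distance bounds through the network. We then implement the primitive.

\subsection{A Thorup-Zwick Hierarchy from Transfers}

An \emph{entry} at a node $v$ is a pair $(z,a)$ with $z\in V$ and $a\ge d(z,v)$. We call $z$ its \emph{name} and $a$ its \emph{value}. Entries are ordered by value, with ties broken by name. Given a parameter $\sigma$, a \emph{list} is a set of at most $\sigma$ entries with distinct names. To \emph{merge} a collection of entries is to keep the smallest entry of each name, and then the $\sigma$ smallest of these.

A set of entries \emph{covers} a pair $(z,a)$ if it contains an entry $(z,a')$ with $a'\le a$, or contains $\sigma$ entries with distinct names and values at most $a$. Merging preserves all covered pairs, since a name is dropped only in favor of $\sigma$ smaller entries.

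\begin{definition}
A \emph{transfer} is a procedure that turns input lists $X(x)$ into output lists $Y(y)$, such that every $(z,b)\in Y(y)$ satisfies $b\ge a+d(x,y)$ for some node $x$ and some $(z,a)\in X(x)$. It has \emph{cost $c$ from $x$ to $y$} if, for every input, w.h.p.\ $Y(y)$ covers $(z,a+c)$ for all $(z,a)\in X(x)$.
\end{definition}

Costs are upper bounds. They do not depend on the input values, so an approximate transfer may not inflate the part of a value that was already there. Every node merges its input into its output, and so the cost from a node to itself is always $0$.

\begin{lemma}\label{lem:compose}
Suppose that $X$ covers $(z,a)$, and that $Y$ covers $(z',a'+c)$ for all $(z',a')\in X$. Then $Y$ covers $(z,a+c)$. In particular, a transfer of cost $c$ from $x$ to $y$, followed by one of cost $c'$ from $y$ to $y'$, has cost $c+c'$ from $x$ to $y'$.
\end{lemma}
\begin{proof}
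If $X$ contains $(z,a')$ with $a'\le a$, this is immediate. Otherwise $X$ has $\sigma$ names $z'$ with values at most $a$, and $Y$ covers $(z',a+c)$ for each of them. Whichever way these pairs are covered, $Y$ has $\sigma$ names with values at most $a+c$.
\end{proof}

The construction takes a set $A_0\subseteq V$, a real $q\ge1$ with $|A_0|\le2q^k$, and a transfer $\cT$ with $\sigma=\lceil Cq\ln n\rceil$. Each node $v$ also has a set $Z(v)$ of \emph{seed} entries with distinct names in $A_0$, which includes $(v,0)$ if $v\in A_0$. For $1\le i\le k-1$, the set $A_i$ contains each node of $A_{i-1}$ independently with probability $1/q$, and $A_k=\emptyset$. A node flips its coins in advance. The outcome travels with its name, but $\cT$ does not look at it. The sketch $L(v)$ is built by Algorithm~\ref{alg:hier}.

\begin{algorithm}[ht]
\caption{Building the sketch of node $v$}\label{alg:hier}
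$L(v)\leftarrow Z(v)$\;
\For{$i=0,\dots,k-1$}{
Let $\pi_i(v)$ be the smallest entry of $L(v)$ with name in $A_i$, and $\delta_i(v)$ its value ($\infty$ if there is none)\;
Run $\cT$ with input $\{\pi_i(v)\}$ (empty if there is none), and let $Y_i(v)$ be the output\;
Add the entries of $Y_i(v)$ to $L(v)$ in increasing order, stopping after the first one with name in $A_{i+1}$, if any\;
}
\end{algorithm}

The distance estimate is
\[
d'(u,v)=\min\{a+b:\ (z,a)\in L(u),\ (z,b)\in L(v)\text{ for some }z\}.
\]
It is at least $d(u,v)$ by the triangle inequality. If sketches are sorted by name, it is found in one scan.

\begin{lemma}\label{lem:size}
W.h.p.\ the following hold for all $v$ and $i$.
\begin{enumerate}
\item[(a)] $|L(v)|\le|Z(v)|+O(q\log n)$.
\item[(b)] If $Y_i(v)$ covers $(z,a)$, then either $L(v)$ contains $(z,a')$ with $a'\le a$, or $i<k-1$ and $\delta_{i+1}(v)\le a$.
\end{enumerate}
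\end{lemma}
\begin{proof}
All names in $Y_i(v)$ lie in $A_i$. The expected size of $A_{k-1}$ is at most $2q$, so w.h.p.\ $|Y_{k-1}(v)|\le|A_{k-1}|<\sigma$. For $i<k-1$, the list $Y_i(v)$ is independent of the coins that select $A_{i+1}$ from $A_i$. Thus each entry added in these phases reveals a fresh coin with success probability $1/q$, and a phase stops at its first success. Since $k=O(\log n)$, a Chernoff bound gives (a).

For the same reason, w.h.p.\ every $Y_i(v)$ with $\sigma$ entries has a name in $A_{i+1}$. Now suppose that $Y_i(v)$ covers $(z,a)$. If it has an entry of value at most $a$ with name in $A_{i+1}$, then $i<k-1$ and $\delta_{i+1}(v)\le a$. If not, it has fewer than $\sigma$ entries of value at most $a$. One of these is then named $z$, and all of them are added to $L(v)$.
\end{proof}

The first part of the next lemma is the stretch argument of~\cite{TZ05}. The second part is the form in which we use margins.

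\begin{lemma}\label{lem:stretch}
Suppose that $\cT$ has cost $c$ from $u$ to $v$ and from $v$ to $u$, and let $d=d(u,v)$.
\begin{enumerate}
\item[(a)] If $\min\{\delta_i(u),\delta_i(v)\}\le a$ for some $0\le i\le k-1$, then $d'(u,v)\le2a+(2(k-i)-1)c$.
\item[(b)] Let $s\ge0$. If $c\le d+s/k$, and $\cT$ has cost $d-s+s/k$ from some $z\in A_0$ to both $u$ and $v$, then $d'(u,v)\le(2k-1)d$.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove (a) by downward induction on $i$. Say that $\pi_i(u)$ has name $z$ and value at most $a$. Then $Y_i(v)$ covers $(z,a+c)$, and we apply Lemma~\ref{lem:size}(b). In its first case $d'(u,v)\le2a+c$. In its second case $i<k-1$ and $\delta_{i+1}(v)\le a+c$, so by induction $d'(u,v)\le2(a+c)+(2(k-i-1)-1)c$, as required.

For (b), let $a=d-s+s/k$. Since $\pi_0(z)=(z,0)$, both $Y_0(u)$ and $Y_0(v)$ cover $(z,a)$. By Lemma~\ref{lem:size}(b), either $d'(u,v)\le2a$, or (a) applies with $i=1$. In both cases
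\[
d'(u,v)\le2a+(2k-3)c\le(2k-1)d-2s+(2k-1)s/k\le(2k-1)d.\qedhere
\]
\end{proof}

Let $\cE$ be the transfer in which every node sends its list to its neighbors, who add the weight of the edge and merge. It takes $O(\sigma)$ rounds and $O(\sigma|E|)$ messages, and has cost $w(x,y)$ across each edge $(x,y)$. One exact step of this kind makes up for approximation everywhere else.

\begin{lemma}\label{lem:middle}
Let $\cA$ be a transfer. Run Algorithm~\ref{alg:hier} with $A_0=V$, $q=n^{1/k}$ and $Z(v)=\{(v,0)\}$, where $\cT$ is $\cA$, then $\cE$, then $\cA$. If $\cA$ has cost $(1+\eps)d(x,y)$ from $x$ to $y$ for all nodes $x,y$ on some shortest $u$--$v$ path, then $d'(u,v)\le(2k-1)d(u,v)$.
\end{lemma}
\begin{proof}
Let $d=d(u,v)>0$. The path has an edge $(x,y)$, with $x$ before $y$, such that $d(u,x)\le d/2$ and $d(y,v)\le d/2$. By symmetry assume that $s=d(u,x)\ge d(y,v)$. Using $\cE$ on this edge, $\cT$ has cost $d+2\eps s$ between $u$ and $v$ in both directions. From $x$ to $v$ it has cost $d-s+\eps s$. From $x$ to $u$ it has cost $(1+\eps)s\le d-s+\eps s$. Now apply Lemma~\ref{lem:stretch}(b) with $z=x$.
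\end{proof}

\subsection{Distributed Algorithm}

We use two standard tools. Suppose that every directed edge has a length that is a positive multiple of $\lambda$, and that some nodes have start values that are nonnegative multiples of $\lambda$. A \emph{wave} of depth $H$ tells each node $y$ the minimum over $x$ of the start value of $x$ plus the distance from $x$ to $y$, provided that it is at most $H\lambda$. It also tells $y$ the minimizer of least ID. To run a wave, each node announces its current best value once, in round $t$ if that value is $t\lambda$. The value is final by then, because lengths are at least $\lambda$. This takes $O(H)$ rounds and $O(1)$ messages per edge.

Second, suppose that each of $M$ procedures takes $H$ rounds and sends $O(1)$ messages per edge. Then all of them can be run in $\tO(M+H+D)$ rounds~\cite{LMR94,Nan14}. The leader broadcasts independent uniform delays in $\{1,\dots,M\}$, and by a Chernoff bound w.h.p.\ only $O(\log n)$ messages need the same edge in the same step.

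We also need the following form of the partition of~\cite{MPX13}.

\begin{lemma}[\cite{MPX13}]\label{lem:partition}
Consider an undirected graph on at most $n$ nodes with positive edge lengths $\ell$, and let $R>0$. Each node $x$ draws an exponential variable of mean $5R$ and rounds it down to a multiple $\xi_x$ of $R$. Each node $y$ joins the cluster of the center $x$ that minimizes $d_\ell(x,y)-\xi_x$, with ties broken by ID. W.h.p.\ all $\xi_x$ are at most $\rho=R\lceil C\ln n\rceil$, and every node is within distance $\rho$ of its center inside its cluster. Any fixed ball of radius $R$ lies in one cluster with probability at least $1/2$.
\end{lemma}
\begin{proof}
The bound on $\xi_x$ is the exponential tail bound. If $y$ joins $x$, then so does every node on a shortest path between them, and $d_\ell(x,y)\le\xi_x-\xi_y\le\rho$. By memorylessness, before rounding the best center for $y$ beats all others by more than $3R$ with probability at least $e^{-3/5}>1/2$. After rounding it still wins by more than $2R$, so it wins throughout the ball of radius $R$ around $y$.
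\end{proof}

Next we reduce transfers to the computation of single minima. Let $U\subseteq V$, and let $\kappa(x,y)\in[d(x,y),\infty]$ for $x,y\in U$. In a \emph{$(\kappa,\Delta)$-minimum computation}, some nodes $x\in U$ submit one entry $(z_x,a_x)$ each. Every $y\in U$ receives a pair $(z_x,b)$, for some $x$, with
\[
a_x+\kappa(x,y)\ \le\ b\ \le\ \min_{x'}\{a_{x'}+\kappa(x',y)\}+\Delta .
\]
It receives nothing if the minimum is infinite.

\begin{lemma}\label{lem:isolate}
After a broadcast of $O(\log n)$ words, $O(\sigma\log n)$ parallel $(\kappa,\Delta)$-minimum computations give a transfer of cost $\kappa(x,y)+2\Delta$ from $x$ to $y$, for all $x,y\in U$ with $\kappa(x,y)<\infty$.
\end{lemma}
\begin{proof}
The leader broadcasts $O(\log n)$ independent hash functions from a pairwise independent family, each mapping names to between $8\sigma$ and $16\sigma$ colors. For each function and color we run one computation, in which every node submits its smallest entry of that color. Nodes merge all that they receive. This is a transfer because $\kappa\ge d$.

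Fix $y$, and let $f(z)=\min\{a+\kappa(x,y):x\in U,\ (z,a)\in X(x)\}$. For each color, $y$ receives a pair $(z',b)$ of that color such that $b\ge f(z')$ and $b$ is at most $\Delta$ more than the least value of $f$ on the color, if that is finite. Fix $z$ with $f(z)<\infty$, and let $Q=\{z':f(z')\le f(z)+\Delta\}$. It suffices to show that each hash function leads to $(z,f(z)+2\Delta)$ being covered with probability at least $1/2$.

If $|Q|<2\sigma$, then with probability at least $3/4$ no other name in $Q$ has the color of $z$. The name received for this color lies in $Q$, so it is $z$, and its value is at most $f(z)+\Delta$. Otherwise fix $2\sigma$ names of $Q$. The expected number of them that share a color with another one is at most $\sigma/2$. So with probability at least $1/2$ they occupy at least $\sigma$ colors. These colors return distinct names with values at most $f(z)+2\Delta$.
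\end{proof}

Input values may be spread over a huge range, which is too wide for a shallow wave. Inside one cluster, however, only a narrow range matters.

\begin{lemma}\label{lem:local}
There is a transfer $\cA_h$ that has cost $(1+\eps)w(P)$ between the ends of every path $P$ with at most $h$ edges. It takes $\tO(h+\sigma+D)$ rounds and $\tO(\sigma|E|)$ messages.
\end{lemma}
\begin{proof}
For each power of two $1\le R\le2W$, let $\lambda=\eps R/(8h)$ and $\ell(e)=\lambda\lceil w(e)/\lambda\rceil$. Draw $O(\log n)$ independent partitions from Lemma~\ref{lem:partition}, with lengths $\ell$ and parameter $2R$. Each is computed by a wave of depth $\rho/\lambda=\tO(h)$ with start values $\rho-\xi_x$. The wave also gives a spanning tree of depth at most $\rho/\lambda$ in each cluster.

Fix a partition. Let $\kappa(x,y)$ be the $\ell$-distance inside the common cluster of $x$ and $y$, or $\infty$ if their clusters differ. A $(\kappa,\lambda)$-minimum computation works as follows. Each cluster uses its tree to find and distribute the least submitted value $a^*$. It then runs a wave of depth $2\rho/\lambda$ on its own edges, with start values $\lambda\lceil(a_x-a^*)/\lambda\rceil$, and each node adds $a^*$ to the result. The cluster has diameter at most $2\rho$, so the wave reaches all of it. This takes $\tO(h)$ rounds and $O(1)$ messages per edge.

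Apply Lemma~\ref{lem:isolate} to all partitions, run the $\tO(\sigma)$ computations with random delays, and merge the results. This gives the complexity bounds. Now let $P$ have at most $h$ edges, and take $R$ with $R/2<w(P)\le R$. Then $\ell(P)\le w(P)+h\lambda\le2R$, so w.h.p.\ $P$ lies inside one cluster in some partition. The cost between its ends is therefore at most $w(P)+(h+2)\lambda\le w(P)+\eps R/2\le(1+\eps)w(P)$.
\end{proof}

If the nodes know $S$, they can take $S\le h<2S$. Lemmas~\ref{lem:size}, \ref{lem:middle} and~\ref{lem:local} then give the following theorem. The next subsection removes the need to know $S$.

\begin{theorem}\label{thm:S}
Sketches of $O(n^{1/k}\log n)$ words and stretch $2k-1$ can be computed w.h.p.\ in $\tO(S+n^{1/k})$ rounds with $\tO(n^{1/k}|E|)$ messages.
\end{theorem}

\subsection{Termination Detection}

We would like to double $h$ until it is large enough, so we need an output whose quality can be checked. Following the idea of~\cite{RHM23}, we make the lists satisfy an approximate triangle inequality on every edge.

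\begin{lemma}\label{lem:detect}
Without knowing $S$, the nodes can run a transfer of cost $(1+\eps)d(x,y)$ from every $x$ to every $y$. W.h.p.\ it takes $\tO(S+\sigma)$ rounds and $\tO(\sigma|E|)$ messages.
\end{lemma}
\begin{proof}
Let $J=\lceil\log_2(2W/\eps)\rceil$, let $\theta$ be the largest power of two not exceeding $\eps/(2J)$, and let $\alpha_j=1+j\theta$. Given a guess $h$, for $j=0,\dots,J$ in turn apply Lemma~\ref{lem:local} to the current lists, with weights $\alpha_jw$ and with $\theta/4$ in place of $\eps$. (That lemma needs weights to be at least $1$, but not to be integers.) Call the final lists $Y$. Then test, for every directed edge $(x,y)$ and every $(z,a)\in Y(x)$, whether $Y(y)$ covers $(z,a+(1+\eps)w(x,y))$. The test and the announcement of its result take $O(\sigma+D)$ rounds. If it passes, then Lemma~\ref{lem:compose}, applied along shortest paths, gives the claimed costs. If it fails, we double $h$ and start again.

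It remains to show that the test passes w.h.p.\ when $h\ge S$. We claim that after step $j$, for all nodes $y,y'$ and every entry $(z,b)$ at $y$, the list of $y'$ covers
\[
\bigl(z,\ b+\alpha_jd(y,y')+W/2^j\bigr).
\]
This suffices, because $\alpha_J\le1+\eps/2$, $W/2^J\le\eps/2$ and weights are at least $1$.

Step $j$ is a transfer for the weights $\alpha_jw$, so $b\ge a+\alpha_jd(x,y)$ for some input entry $(z,a)$ at some node $x$. Let $t=d(x,y')$. Since $a+\alpha_jt\le b+\alpha_jd(y,y')$, it is enough for $y'$ to cover $(z,a+\alpha_jt+W/2^j)$. The step has cost $(1+\theta/4)\alpha_jt\le\alpha_jt+\theta t/2$ from $x$ to $y'$. This settles the case $\theta t\le W/2^{j-1}$, which includes $j=0$. In the other case, by induction $y'$ already covered $(z,a+\alpha_{j-1}t+W/2^{j-1})$ before the step, and this value is at most $a+\alpha_jt$.
\end{proof}

Using this transfer as $\cA$ in Lemma~\ref{lem:middle} proves Theorem~\ref{thm:S} when $S$ is unknown.

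\section{Sketches with a Skeleton}\label{sec:skeleton}

We now remove the dependence on $S$. Let $n^{1/4}\le p\le n$ be a parameter, and let $h$ be the least power of two that is at least $C(n/p)\ln n$. Each node joins the \emph{skeleton} $N$ independently with probability $p/n$, and $N$ is broadcast. For the analysis, fix in advance a shortest path $P_{uv}$ for every pair $u,v$. W.h.p.\ $p/2\le|N|\le2p$, and any $h$ consecutive nodes of any $P_{uv}$ include a skeleton node. So the skeleton nodes cut each $P_{uv}$ into segments of at most $h$ edges.

Call two nodes \emph{near} if some shortest path between them has at most $h$ edges. Let $r(v)=\min_{z\in N}d(z,v)$. If $z$ attains this minimum, then $P_{zv}$ contains no other skeleton node, so $z$ and $v$ are near. Hence $h$ rounds of Bellman-Ford from the set $N$ compute $r$ exactly.

The case $\varphi=0$ of the next lemma is due to Nanongkai~\cite{Nan14}. The case $\varphi=r$ is much more accurate when $x$ is almost a closest skeleton node to $v$.

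\begin{lemma}\label{lem:estimates}
Let $\varphi$ be the zero function or $r$. In $\tO(h+p+D)$ rounds every node $v$ can learn, for all $x\in N$, a value $\hat d_\varphi(x,v)\in[d(x,v),\infty]$ such that
\[
\hat d_\varphi(x,v)\le d(x,v)+\eps\,(d(x,v)-\varphi(v))\qquad\text{whenever $x$ and $v$ are near.}
\]
Moreover, $\hat d_0(x,y)=\hat d_0(y,x)$ for $x,y\in N$.
\end{lemma}
\begin{proof}
Give each directed edge $(y,y')$ the reduced weight $\bar w(y,y')=w(y,y')+\varphi(y)-\varphi(y')$. This is a nonnegative integer. A path $P$ from $x\in N$ to $v$ has $\bar w(P)=w(P)-\varphi(v)$. For each $x\in N$ and each power of two $1\le R\le2W$, let $\lambda=\eps R/(2h)$ and run a wave of depth $2R/\lambda$ from $x$, with lengths $\lambda(\lfloor\bar w/\lambda\rfloor+1)$. These $\tO(p)$ waves run with random delays. To obtain $\hat d_\varphi(x,v)$, take the least value that a wave from $x$ gives to $v$, round it down to an integer, and add $\varphi(v)$.

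Lengths are at least reduced weights, so $\hat d_\varphi(x,v)\ge d(x,v)$. Now let $P$ be a shortest $x$--$v$ path with at most $h$ edges. Its length at scale $R$ is at most $\bar w(P)+\eps R/2$. If $\bar w(P)>0$, then the scale with $R/2<\bar w(P)\le R$ gives at most $(1+\eps)\bar w(P)$. If $\bar w(P)=0$, then $R=1$ gives less than $1$, which is rounded to $0$. Finally, for $\varphi=0$ the lengths are symmetric.
\end{proof}

The \emph{skeleton graph} $K$ has node set $N$, and an edge of weight $\hat d_0(x,y)$ between distinct $x$ and $y$ whenever this value is finite. Both endpoints know the edge. Cutting $P_{xy}$ at its skeleton nodes shows that $d(x,y)\le d_K(x,y)\le(1+\eps)d(x,y)$ for $x,y\in N$.

\subsection{Transfers over Many Hops}

A \emph{$t$-spanner} of $K$ is a subgraph in which distances are at most $t$ times those in $K$. We compute one by sampling and filtering, in the style of~\cite{LMSV11}. The dependence on $\gamma_j$ will matter in Section~\ref{sec:lower}. Recall the standard bound $\gamma_j(p)\le p^{1+1/j}+p$.

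\begin{lemma}\label{lem:spanner}
Given integers $j\ge1$ and $\gamma\ge\gamma_j(|N|)$, all nodes can learn a $(2j-1)$-spanner of $K$ w.h.p.\ in $\tO(\gamma+D)$ rounds.
\end{lemma}
\begin{proof}
Say that an edge set \emph{spans} an edge if it joins the endpoints by a path of at most $2j-1$ times the weight of the edge. All nodes maintain a set $F$, initially empty. In each iteration they count the $M$ edges of $K$ that $F$ does not span. Each of these is sampled with probability $\min\{1,C\gamma\ln n/M\}$, and the sample is broadcast and added to $F$. W.h.p.\ this takes $\tO(\gamma+D)$ rounds.

The greedy spanner of the sample~\cite{ADD93} spans every sampled edge and has girth greater than $2j$, so it has at most $\gamma$ edges. There are at most $n^{2\gamma}$ sets of at most $\gamma$ edges. If one of them fails to span more than half of the $M$ edges, then it spans the whole sample with probability at most $n^{-C\gamma/2}$. By a union bound, w.h.p.\ the greedy spanner spans at least half of the $M$ edges. So $O(\log n)$ iterations suffice.
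\end{proof}

In the \emph{broadcast congested clique}, each node of a graph knows its incident edges, and in each round it sends one word that all nodes hear. We use the following result.

\begin{theorem}[\cite{BFKL21}]\label{thm:BFKL}
Consider a connected undirected graph on $\nu$ nodes with polynomially bounded positive integer weights, a root, and $0<\eta\le1$. In the broadcast congested clique, w.h.p.\ $(\eta^{-1}\log\nu)^{O(1)}$ rounds suffice to compute a spanning tree in which the distance from the root to each node is at most $1+\eta$ times the true distance.
\end{theorem}

\begin{lemma}\label{lem:global}
There is a transfer $\cG$ of cost $(1+3\eps)d(u,v)$ from every $u\in V$ to every $v\in V$ that takes $\tO(h+p\sigma+D)$ rounds.
\end{lemma}
\begin{proof}
We first build a transfer among skeleton nodes. Their lists are broadcast. By Lemma~\ref{lem:spanner} with $j=\lceil\log_2n\rceil$ and $\gamma=3|N|$, all nodes learn a $\mu$-spanner $F$ of $K$, where $\mu=O(\log n)$. For each power of two $1\le R\le4W$, the leader draws and broadcasts $O(\log n)$ partitions of $F$ from Lemma~\ref{lem:partition} with parameter $\mu R$. Their clusters have radius at most $\rho=O(R\log^2n)$.

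Fix a partition, and let $\kappa$ be the distance in $K$ after the edges between clusters are deleted. To perform a minimum computation, add a root $o$ to this graph. Join it to each submitting node $x$ by an edge of weight $1+a_x-a^*$, where $a^*$ is the least value submitted in the cluster of $x$. A cluster with no submission is attached to $o$ by one unit edge and returns nothing. In every other cluster, the distance from $o$ to a node $y$ is
\[
1-a^*+\min_x\{a_x+\kappa(x,y)\}\ \le\ 1+2\rho .
\]
Apply Theorem~\ref{thm:BFKL}, with weights scaled to integers and $\eta=\eps R/(4+8\rho)=\Omega(\eps/\log^2n)$, and broadcast the tree. The tree path from $o$ to $y$ starts with an edge to some $x$ and then stays in the cluster. Node $y$ returns $z_x$, with value $a_x$ plus the length of the rest of this path. The error is at most $\eta(1+2\rho)$, so this is a $(\kappa,\eps R/4)$-minimum computation.

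Apply Lemma~\ref{lem:isolate} to all partitions and merge. There are $\tO(\sigma)$ clique computations, in which the leader plays $o$. Each has $|N|+1=n^{\Omega(1)}$ nodes, so it succeeds w.h.p.\ in terms of $n$. One round of all of them is a broadcast of $\tO(p\sigma)$ words, and so the total time is $\tO(p\sigma+D)$.

Let $x,y\in N$ and $R/2<d_K(x,y)\le R$. All nodes of a shortest $x$--$y$ path in $K$ are within distance $\mu R$ of $x$ in $F$. So w.h.p.\ $\kappa(x,y)=d_K(x,y)$ for some partition at scale $R$. The cost from $x$ to $y$ is then at most $d_K(x,y)+\eps R/2\le(1+\eps)^2d(x,y)\le(1+3\eps)d(x,y)$.

Now let $\cG$ be $\cA_h$, then this transfer, then $\cA_h$. If $P_{uv}$ avoids $N$, then $u$ and $v$ are near and $\cA_h$ suffices. Otherwise split $P_{uv}$ at its first and last skeleton nodes and apply Lemma~\ref{lem:compose}.
\end{proof}

This already improves the round complexity of~\cite{EN16} while keeping its query time.

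\begin{corollary}\label{cor:query}
Sketches of $O(n^{1/k}\log n)$ words, with stretch $2k-1+o(1)$ and query time $O(k)$, can be computed w.h.p.\ in $\tO(n^{1/2+1/(2k)}+D)$ rounds.
\end{corollary}
\begin{proof}
Let $p=n^{1/2-1/(2k)}$ and $\eps=\Theta(1/\log^2n)$. Run Algorithm~\ref{alg:hier} with $A_0=V$, $q=n^{1/k}$, $Z(v)=\{(v,0)\}$ and $\cT=\cG$. Lemma~\ref{lem:stretch}(a) with $i=a=0$ gives stretch $(2k-1)(1+3\eps)$. Its proof uses only the names of the entries $\pi_i(u)$ and $\pi_i(v)$, so $2k$ hash table lookups answer a query.
\end{proof}

\subsection{Stretch $2k-1$}

To gain more we take $A_0=N$, which shortens the lists. Lemma~\ref{lem:middle} then no longer applies, because the ends of the middle edge need not be in $A_0$. We have to cross the whole segment between the two skeleton nodes that surround the middle of the path, and we do not know its exact length. The next lemma crosses it with an error that is always paid for by a margin.

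\begin{lemma}\label{lem:bridge}
There is a transfer $\cB$ that takes $\tO(h+p\sigma+D)$ rounds and has the following property. For all near $x,y\in N$ there are $g\ge0$ and $z\in N$ such that $\cB$ has cost $d(x,y)+2\eps g$ between $x$ and $y$ in both directions, and cost $d(x,y)-g+\eps g$ from $z$ to each of $x$ and $y$.
\end{lemma}
\begin{proof}
For $x,y\in N$ let
\[
\beta(x,y)=\min_{m,m'}\bigl\{\hat d_r(x,m)+w(m,m')+\hat d_r(y,m')\bigr\},
\]
where $m$ and $m'$ are adjacent or equal, and $w(m,m)=0$. This function is symmetric and is at least $d(x,y)$. We first give a transfer of cost $\beta$.

The lists $X(x)$ of the skeleton nodes are broadcast, and every node $m$ sends the values $\hat d_r(\cdot,m)$ to its neighbors. For each $y\in N$, each node $m'$ then merges locally all pairs
\[
\bigl(z,\ a+\hat d_r(x,m)+w(m,m')+\hat d_r(y,m')\bigr)
\]
of finite value, where $x\in N$, $(z,a)\in X(x)$, and $m$ is adjacent or equal to $m'$. The lists for each $y$ are merged up the BFS tree, and the results are broadcast. The $j$ smallest entries of a merged list are determined by the $j$ smallest entries of each list being merged. So we can pad all lists to length $\sigma$, send them one after another in sorted order, and pipeline the merging entry by entry. This takes $O(p\sigma+D)$ rounds.

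We now bound $\beta$. If $x=y$, take $g=0$ and $z=x$. Otherwise take a shortest $x$--$y$ path with at most $h$ edges. It has an edge $(m,m')$, with $m$ before $m'$, such that $d(x,m)$ and $d(y,m')$ are both at most $d(x,y)/2$. Let
\[
g=\max\{d(x,m)-r(m),\ d(y,m')-r(m')\}\ \ge\ 0 .
\]
By Lemma~\ref{lem:estimates}, $\hat d_r(x,m)\le d(x,m)+\eps g$ and $\hat d_r(y,m')\le d(y,m')+\eps g$. Hence $\beta(x,y)\le d(x,y)+2\eps g$.

By symmetry assume that $g=d(x,m)-r(m)$, and let $z$ be a closest skeleton node to $m$. Then $z$ and $m$ are near, so Lemma~\ref{lem:estimates} gives $\hat d_r(z,m)=r(m)=d(x,m)-g$. Therefore
\begin{align*}
\beta(z,y)&\le d(x,m)-g+w(m,m')+d(y,m')+\eps g=d(x,y)-g+\eps g,\\
\beta(z,x)&\le d(x,m)-g+d(x,m)+\eps g\le d(x,y)-g+\eps g.\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{thm:D}
For $k\ge2$, sketches of $O(n^{1/k}\log n)$ words and stretch $2k-1$ can be computed w.h.p.\ in $\tO(n^{(k+1)/(2k+1)}+D)$ rounds.
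\end{theorem}
\begin{proof}
Let $q=n^{1/(2k+1)}$ and $p=q^k$, so that $n/p=pq=n^{(k+1)/(2k+1)}$. The sketch is the union of two parts.
\begin{enumerate}
\item The first part is the sketch of Lemma~\ref{lem:middle}, with the parameters stated there and $\cA=\cA_h$. It takes $\tO(h+n^{1/k}+D)$ rounds.
\item The second part is built by Algorithm~\ref{alg:hier} with $A_0=N$ and the present $q$, where $\cT$ is $\cG$, then $\cB$, then $\cG$. The seeds $Z(v)$ are the $\tau=\lceil Cq^2\ln n\rceil$ smallest finite entries $(y,\hat d_0(y,v))$ with $y\in N$, or all of them if there are fewer. This takes $\tO(h+pq+D)$ rounds.
\end{enumerate}
The round bound follows, since $n^{1/k}\le\sqrt n$. The size bound follows from Lemma~\ref{lem:size}(a), since $q^2\le n^{1/k}$. The seeds are independent of the sampling of $A_1$ and $A_2$. So if $k\ge3$, then w.h.p.\ every $Z(v)$ with $\tau$ entries has a name in $A_2$.

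Fix $u\ne v$ and let $d=d(u,v)$. If $P_{uv}$ avoids $N$, then $u$ and $v$ are near, and the first part gives stretch $2k-1$ by Lemmas~\ref{lem:middle} and~\ref{lem:local}. Otherwise we use the second part, and there are two cases.

\medskip\noindent\emph{Case 1: $P_{uv}$ has a skeleton node within distance $d/2$ of $u$, and one within distance $d/2$ of $v$.} Let $x$ be the last skeleton node on the path with $d(u,x)\le d/2$, and let $y$ be the first with $d(y,v)\le d/2$. Either $x=y$, or $y$ is the next skeleton node after $x$. So $x$ and $y$ are near. Take $g$ and $z$ from Lemma~\ref{lem:bridge}, and let
\[
s=\max\{d(u,x),\ d(y,v),\ g\}.
\]
Using $\cB$ between $x$ and $y$, the transfer $\cT$ has cost $d+3\eps s+2\eps s+3\eps s\le d+s/k$ between $u$ and $v$ in both directions. By Lemma~\ref{lem:stretch}(b), it remains to find a skeleton node with cost $d-s+s/k$ to both $u$ and $v$.

If $s=g$, we use $z$. Its cost to $u$ by way of $x$ is at most
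\[
d(x,y)-s+\eps s+(1+3\eps)d(u,x)\ \le\ d-s+4\eps s,
\]
and the same bound holds for its cost to $v$ by way of $y$. Otherwise assume by symmetry that $s=d(u,x)$, and use $x$. Its cost to $u$ is at most $(1+3\eps)s\le d-s+3\eps s$, because $s\le d/2$. Its cost to $v$ by way of $y$ is at most $d-s+5\eps s$.

\medskip\noindent\emph{Case 2: one endpoint, say $u$, is at distance more than $d/2$ from all skeleton nodes of $P_{uv}$.} Let $y$ be the first skeleton node on the path. Then $u$ and $y$ are near, and $d(y,v)<d/2$. Let $c=(1+3\eps)d$. The transfer $\cT$ has cost $c$ between $u$ and $v$ and cost $c/2$ from $y$ to $v$. Also $\hat d_0(y,u)\le c$.

Suppose first that $y$ is not a name in $Z(u)$. Then $|N|>\tau>2q^2$, which forces $k\ge3$. The set $Z(u)$ has $\tau$ entries of value at most $c$, so $\delta_2(u)\le c$. Lemma~\ref{lem:stretch}(a) gives $d'(u,v)\le(2k-3)c$.

Now suppose that $y$ is a name in $Z(u)$. The list $Y_0(v)$ covers $(y,c/2)$. By Lemma~\ref{lem:size}(b), either $d'(u,v)\le c+c/2$, or $\delta_1(v)\le c/2$. In the latter case Lemma~\ref{lem:stretch}(a) gives $d'(u,v)\le(2k-2)c$.

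So throughout Case 2 we have $d'(u,v)\le(2k-2)(1+3\eps)d\le(2k-1)d$.
\end{proof}

To prove Theorem~\ref{thm:main}, run the algorithms of Theorems~\ref{thm:S} and~\ref{thm:D} in alternate rounds. The leader announces which one finishes first, and all nodes keep the output of that one.

\section{Lower Bounds}\label{sec:lower}

We attach a high-girth graph to one end of the network of~\cite{DHK12}. The sketches at the other end must then reveal its edge weights, by the encoding argument of~\cite{TZ05}. In this section $k$ is fixed.

\begin{lemma}\label{lem:lower}
Let $p\ge2$ be an integer, and let $\ell\ge2$ be a power of two with $3p\ell\le n$. There is a family of $n$-node networks with $D=O(\log n)$ and $S=O(\ell\log n)$ that has the following property. If a $t$-round algorithm computes sketches of stretch less than $2k+1$ with probability $2/3$ on each of them, then
\[
t=\Omega\left(\frac{\gamma_k(p)}{p\log n}\right)\qquad\text{and}\qquad t=\Omega\left(\min\left\{\ell,\ \frac{\gamma_k(p)}{\log^2n}\right\}\right).
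\]
\end{lemma}
\begin{proof}
Every graph has a bipartite subgraph with at least half of its edges. So there is a graph $H$ on $\{1,\dots,p\}$ with girth at least $2k+2$ and at least $\gamma_k(p)/2$ edges. Arrange $p\ell$ nodes in rows $1,\dots,p$ and columns $0,\dots,\ell-1$, and make each row a path of weight-$0$ edges. Place a copy of $H$ on column $0$. Add a complete binary tree with leaves $0,\dots,\ell-1$ in order, and join leaf $j$ to all nodes of column $j$. Attach the remaining nodes to the root. The family has one network for each $H'\subseteq E(H)$. In it the edges of $H'$ have weight $1$, and all other edges outside the rows have weight $2k+1$.

Clearly $D=O(\log n)$, so all distances are $O(\log n)$. A simple shortest path therefore has $O(\log n)$ edges outside the rows, which gives $S=O(\ell\log n)$.

Let $\{i,i'\}\in E(H)$. The distance between the last nodes of rows $i$ and $i'$ is $1$ if this edge is in $H'$. Otherwise it is at least $2k+1$, by the girth of $H$. So correct sketches in the last column determine $H'$. Fix the random bits so that the algorithm is correct for at least two thirds of the sets $H'$. Any encoding that determines the outputs of the last column must then use $\Omega(\gamma_k(p))$ bits.

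Only column $0$ has inputs that depend on $H'$, and $2p$ edges leave it. The $O(tp\log n)$ bits sent over these edges determine all other outputs. This gives the first bound.

For the second bound, let $U_j$ consist of the columns numbered above $j$ and the tree nodes whose leaves are all numbered above $j$. The initial states in $U_0$ do not depend on $H'$. An edge from $U_{j+1}$ to a node outside $U_j$ must join the root of a maximal subtree in $U_{j+1}$ to its parent, so there are $O(\log n)$ such edges. Hence the states of $U_j$ after $j$ rounds, together with $O(\log^2n)$ further bits, determine the states of $U_{j+1}$ after $j+1$ rounds. If $t\le\ell-2$, then the last column lies in $U_t$, and so $t\log^2n=\Omega(\gamma_k(p))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Lemma~\ref{lem:lower} with $\ell=2$ and $p=\lfloor n/6\rfloor$ gives $\tOm(n^{1/k})$. Next take $p=\lceil n^{k/(2k+1)}\rceil$, and let $\ell$ be the largest power of two that is at most $\min\{n/(3p),\ 2S/(C\log n)\}$. The lemma gives $\tOm(\min\{S,n^{(k+1)/(2k+1)}\})$.

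Finally, take a path with $D$ edges and attach the remaining nodes to one of its inner nodes. Let the middle edge have weight $1$ or $2k+1$, and let all other edges have weight $0$. The sketches of the two ends must distinguish these cases, which takes $\Omega(D)$ rounds. The largest of the three bounds is of the claimed order.
\end{proof}

\subsection{The Role of the Girth Conjecture}

If size is not a concern, then every sketch can hold a spanner of the skeleton graph, as in~\cite{LP13}. Lemma~\ref{lem:spanner} finds one in time governed by the true value of $\gamma_k$.

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Since $p-1\le\gamma_k(p)\le p^{1+1/k}+p$, we have $\sqrt n\le\Lambda_k(n)=O(n^{3/5})$.

For the lower bound, let $p$ be the least integer with $\gamma_k(p)\ge n/p$. Then $2\le p=O(\sqrt n)$, and by minimality $\Lambda_k(n)\le2n/(p-1)$. Apply Lemma~\ref{lem:lower} with $\ell=\Theta(n/p)$.

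For the upper bound, each node computes locally an integer $p^*$ that attains $\Lambda_k(n)$. Note that $p^*=\Omega(n^{2/5})$. Build a skeleton with $p=p^*/2$, so that $|N|\le p^*$. By Lemma~\ref{lem:spanner} with $\gamma=\gamma_k(p^*)$, all nodes learn a $(2k-1)$-spanner $F$ of $K$. Node $v$ stores $F$, all values $\hat d_0(\cdot,v)$, and the sketch of Lemma~\ref{lem:middle} with $\cA=\cA_h$. This takes $\tO(h+n^{1/k}+p^*+\gamma_k(p^*)+D)=\tO(\Lambda_k(n)+D)$ rounds.

We return the smaller of $d'(u,v)$ and $\min_{x,y\in N}\{\hat d_0(x,u)+d_F(x,y)+\hat d_0(y,v)\}$. Both are at least $d(u,v)$. If $P_{uv}$ avoids $N$, then the first is at most $(2k-1)d(u,v)$. Otherwise, taking $x$ and $y$ to be the first and last skeleton nodes on $P_{uv}$ bounds the second by $(2k-1)(1+\eps)d(u,v)\le2k\,d(u,v)$.
\end{proof}

Now suppose that the conclusion of Theorem~\ref{thm:lower} holds for some $k\ge2$. Then Theorem~\ref{thm:equiv} gives $\Lambda_k(n)=\tOm(n^{(k+1)/(2k+1)})$. For $n=p\,\gamma_k(p)$ we have $\Lambda_k(n)\le2\gamma_k(p)$, and rearranging gives $\gamma_k(p)=\tOm(p^{1+1/k})$. This is the girth conjecture up to a polylogarithmic factor.

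\section{Conclusions}

We showed that sketches with the Thorup-Zwick size and stretch can be computed in $\tO(n^{1/k}+\min\{S,\ n^{1/2+1/(4k+2)}+D\})$ rounds. Whenever the girth conjecture holds, no algorithm is faster by more than a polylogarithmic factor, even with larger sketches. Three questions remain. We do not know whether the same round complexity is possible with $O(k)$ query time, or with a deterministic algorithm. And should the girth conjecture fail for some $k$, we do not know whether the bound of Theorem~\ref{thm:equiv} can be attained with small sketches.

\end{document}
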